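\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sM}{\mathscr M}
\newcommand{\sR}{\mathscr R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hh}{\mathbb H^2}
\newcommand{\Hi}{\mathbb H^\infty}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spr}{spr}

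\title{Zeros and divisors of non-commutative analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rings $\sO_d(r)$ of free power series with radius of convergence at least $r\in(0,+\infty]$ were shown to be semifirs by Augat, Martin and Shamovich. Their Nullstellensatz for these rings uses zeros that are tuples of operators on an infinite-dimensional Hilbert space. We prove that finite matrices suffice: every finitely generated right ideal of $\sO_d(r)$ is determined by its matrix zeros. In particular, a function with invertible matrix values is a unit, a non-commutative meromorphic function defined at all matrix points is uniformly analytic, and the infinite level can be removed from the non-commutative Blaschke--singular factorization.

On this basis we construct a theory of divisors. Every full matrix over $\sO_d(r)$ has a locally finite divisor made of atoms, and a Weierstrass product theorem describes the divisors that occur. The divisor of $F$ is dominated by that of $G$ if and only if $\det F$ divides $\det G$ on matrices of every size. This extends the theory of free loci of Helton, Klep and Vol\v ci\v c from polynomials to analytic functions.
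\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the relation between non-commutative (NC) analytic functions and their zeros. In one complex variable, a holomorphic function without zeros is a unit, divisibility is read off from zeros and multiplicities, and every locally finite divisor belongs to some function. We establish all three statements for the rings of NC analytic functions on balls, including the ring of NC entire functions, with zeros taken in finite matrices. The proofs combine NC Hardy space theory, a Newton iteration whose constants do not depend on the matrix size, and P.~M.~Cohn's factorization theory.

NC function theory goes back to J.~L.~Taylor \cite{Taylor}; see \cite{KVV} for a systematic account. Following Popescu \cite{Pop}, a power series $f=\sum_\om\hat f_\om z^\om$ in non-commuting variables $z_1,\dots,z_d$ has radius of convergence $R_f$, where
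\[
\frac1{R_f}=\limsup_{N\to\infty}\Big(\sum_{|\om|=N}|\hat f_\om|^2\Big)^{1/2N}.
\]
It can be evaluated at every $d$-tuple $X$ of matrices, or of Hilbert space operators, whose row norm $\|X\|=\|\sum X_jX_j^*\|^{1/2}$ is less than $R_f$. The series with $R_f\ge r$ form a ring $\sO_d(r)$, and $\sO_d=\sO_d(\infty)$ is the ring of NC entire functions. Augat, Martin and Shamovich \cite{AMS} proved that $\sO_d(r)$ is a semifir. It therefore has a universal skew field of fractions $\sM_d(r)$, the skew field of NC meromorphic functions, which is studied further in \cite{AMST}.

A (directional) \emph{zero} of $f$ is a pair $(X,y)$, where $y$ is a row vector and $yf(X)=0$. G.~M.~Bergman's Nullstellensatz says that a finitely generated one-sided ideal of the free algebra is determined by its zeros in matrices; see \cite{HM}. The analytic version in \cite[Theorem 4.5]{AMS} requires, in addition, all zeros in operators on an infinite-dimensional space. This \emph{infinite level} was introduced by Jury, Martin and Shamovich \cite{JMS} in order to define NC Blaschke and singular inner functions. These works leave undecided whether it is needed, and even whether a non-unit must have a single matrix zero.

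There are two difficulties. First, Bergman's argument truncates an operator zero to an exact matrix zero, which is possible because a polynomial has finite degree. For a power series, truncation gives only approximate zeros. Second, holomorphy on matrices of each size does not imply bounds that are uniform in the size: Pascoe \cite{Pascoe} constructed an NC function that is entire on every level and unbounded on the unit row-ball. Our first main result overcomes both.

\begin{thm*}[Matrix Nullstellensatz, Theorem \ref{thm:null}]
Let $F\in\sO_d(r)^{k\times\ell}$ and $h\in\sO_d(r)^k$. The equation $Fg=h$ has a solution $g\in\sO_d(r)^\ell$ if and only if $\Ran h(X)\subseteq\Ran F(X)$ for every tuple of matrices $X$ with $\|X\|<r$.
\end{thm*}

With the infinite level included, every \emph{closed} right ideal is determined by its zeros, by the Hahn--Banach theorem. With matrix zeros this is false, so finite generation is essential (Remark \ref{rem:sharp}). As an application, we locate the singularities of NC meromorphic functions.

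\begin{thm*}[Theorem \ref{thm:poles}]
Let $f\in\sM_d(r)$ be defined at $0$, and let $0<q\le r$. If $f$ has no poles at matrix points of norm less than $q$, then its Taylor series has radius of convergence at least $q$.
\end{thm*}

We turn to factorization. A square matrix over $\sO_d(r)$ is \emph{full} if it is invertible over $\sM_d(r)$. A full matrix is an \emph{atom} if it is not a unit and is not a product of two square non-units. Two matrices $F,G$ are \emph{stably associated} if $F\oplus I=U(G\oplus I)V$ with $U,V$ invertible, where the two identity matrices may differ in size. For a square matrix $F$, put
\[
\rho(F)=\inf\{\|X\| : X\text{ a tuple of matrices},\ \|X\|<r,\ \det F(X)=0\},
\]
with $\rho(F)=r$ if there is no such $X$. The rings $\sO_d(r)$ have no chain condition on factorizations, so the existence of atomic factors is itself part of the next theorem.

\begin{thm*}[NC Weierstrass theorem, Theorem \ref{thm:weier}]
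Let $F\in\sO_d(r)^{k\times k}$ be full. For each $q<r$ there is a factorization $F=T_0P_1T_1\cdots P_mT_m$ over $\sO_d(r)$ in which the $P_i$ are atoms with $\rho(P_i)<q$ and the $T_i$ are invertible over $\sO_d(q)$. The atoms are unique up to order and stable association, and they define a locally finite divisor $\dv F$. Every locally finite sum of $k\times k$ atoms is the divisor of a full $k\times k$ matrix.
\end{thm*}

For free polynomials, Klep and Vol\v ci\v c \cite{KV} and Helton, Klep and Vol\v ci\v c \cite{HKV1,HKV2} showed that atomic factors correspond to the components of the \emph{free locus}, the set of matrix points at which the determinant vanishes. Their proofs rest on linearization by finite matrix pencils, which is unavailable for power series. A different argument gives the analytic theorem, with multiplicities.

\begin{thm*}[Theorem \ref{thm:loci}]
Let $F,G$ be full matrices over $\sO_d(r)$. Then $\dv F\le\dv G$ if and only if $\det F$ divides $\det G$ as a holomorphic function on every matrix level of the ball. The free locus of $F$ is contained in that of $G$ if and only if every atom of $\dv F$ occurs in $\dv G$.
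\end{thm*}

The results of \cite{AMS} that we use are listed in Section \ref{sec:prelim}. Two of our methods have precedents elsewhere. Compressing an operator solution and then repairing it is the pattern of Choi's proof that the full $C^*$-algebra of a free group is residually finite-dimensional \cite{Choi}. Here the repair is the iteration of Graves \cite{Graves}, and the new ingredient is a lower bound for the derivative that is independent of the dimension. Differentiating at a point where a kernel is as small as possible is a familiar device for general representations of quivers \cite{CB}. We use it to second order, where it produces identities in $\sM_d(r)$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and collects known results. The Nullstellensatz is proved in Section \ref{sec:null} and applied to meromorphic functions and compact operator tuples in Section \ref{sec:poles}. Divisors are constructed in Section \ref{sec:factor} and compared with determinants in Section \ref{sec:loci}. Section \ref{sec:outlook} records what remains open.

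\section{Preliminaries}\label{sec:prelim}

The case $d=1$ is classical, so we fix $d\ge2$ and write $\sO(r)=\sO_d(r)$ and $\sM(r)=\sM_d(r)$.

\subsection{Points and zeros}
A \emph{point} is a $d$-tuple $X$ of operators on a separable Hilbert space $\cH$. It is a \emph{matrix point}, of \emph{level} $n$, if $\dim\cH=n<\infty$. Writing the sum as a row times a column gives
\begin{equation}\label{eq:basic}
\Big\|\sum_{|\om|=N}A_\om\otimes X^\om\Big\|\le\|X\|^N\Big\|\sum_{|\om|=N}A_\om^*A_\om\Big\|^{1/2}
\end{equation}
for any operators $A_\om$. Thus $F(X)=\sum\hat F_\om\otimes X^\om$ is defined for matrices $F$ over $\sO(r)$ and $\|X\|<r$.

Let $\Hh$ be the Hilbert space of free power series with square-summable coefficients. Left and right multiplication by $z_j$ on $\Hh$ are denoted by $L_j$ and $R_j$, and $\Hi$ is the algebra of bounded left multipliers. Matrices over $\Hh$ carry the $\ell^2$ norm $\|\cdot\|_2$ of all their coefficients. Put $F_t(z)=F(tz)$ and $\Hh(t)=\{f:f_t\in\Hh\}\subseteq\sO(t)$. The topology of $\sO(r)$ is given by the norms $\|F_t\|_2$ for $t<r$, or equivalently by the submultiplicative norms $\|F\|_{\infty,t}=\sup_{\|X\|\le t}\|F(X)\|$. We often rescale the variables so that a given radius becomes $1$.

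Let $F$ be $k\times\ell$. A \emph{zero} of $F$ is a pair $(X,y)$ with $yF(X)=0$, where $y$ is a bounded functional on $\C^k\otimes\cH$, written as a row. We allow $y=0$, and we call $\|X\|$ the norm of the zero. If $\|X\|<1$ and $v\in\cH$, then
\[
\kappa_{X,y,v}(h)=y\,h(X)v,\qquad h\in(\Hh)^k,
\]
is called an \emph{evaluation functional} of the zero. On homogeneous elements of degree $N$ it has norm at most $\|X\|^N\|y\|\|v\|$. Hence, when $\|X\|$ stays below a fixed $q<1$ and $y,v$ stay bounded, convergence of such functionals on monomials implies convergence in norm.

The derivative of $F$ at $X$ is $DF(X)[K]=\sum_{\alpha,j,\beta}\hat F_{\alpha j\beta}\otimes X^\alpha K_jX^\beta$.

\begin{defn}
A matrix zero $(X,y)$ of $F$ is \emph{regular} if the holomorphic map $(W,\eta)\mapsto\eta F(W)$ is a submersion at $(X,y)$. Equivalently, the only $\xi\in\Ker F(X)$ with $y\,DF(X)[K]\,\xi=0$ for all $K$ is $\xi=0$.
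\end{defn}

For $F$ over $\Hh$ and a word $\om$, let $F/\om=\sum_\alpha\hat F_{\alpha\om}z^\alpha$. For a bounded functional $\kappa$ on $(\Hh)^k$, applied column by column, define the row
\[
\partial_{j,\kappa}F=\sum_\beta\kappa(F/j\beta)\,z^\beta .
\]
Since $\sum_{|\beta|=N}\|F/j\beta\|_2^2\le\|F\|_2^2$, its entries lie in $\sO(1)$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:partial}
\|(\partial_{j,\kappa}F)(Z)\|\le\frac{\|\kappa\|\,\|F\|_2}{1-\|Z\|},\qquad\|Z\|<1 .
\end{equation}
If $\kappa=\kappa_{X,y,v}$, if $K_j=vu$ for a row vector $u$, and if the other entries of $K$ vanish, then
\begin{equation}\label{eq:rankone}
y\,DF(X)[K]=u\,(\partial_{j,\kappa}F)(X).
\end{equation}

\subsection{Inner and outer functions}
A matrix $\Theta$ over $\Hi$ is \emph{inner} if $\Theta(L)$ is isometric, and \emph{outer} if $\Theta(L)$ has dense range. The \emph{wandering dimension} of a closed right-invariant subspace $\cJ\subseteq(\Hh)^k$ is $m=\dim(\cJ\ominus\sum_j\cJ z_j)$. The NC Beurling theorem \cite{Pop2,DP} states that $\cJ=\Theta\,(\Hh)^m$ for an inner $\Theta$ with $m$ columns, unique up to a constant unitary on the right. It yields inner--outer factorizations. It also shows that if the range of one inner function lies in that of another, then the first equals the second times an inner function. We need two further facts from \cite[Lemmas 2.3 and 2.4]{AMS}. A square outer function is invertible at every matrix point of norm less than $1$. If $F$ is a matrix over $\Hi$ with $\ell$ columns, then $\overline{\Ran}\,F(L)$ has wandering dimension at most $\ell$.

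\subsection{Full matrices and torsion modules}\label{ss:facts}
We use the following results of \cite{AMS}.
\begin{itemize}
\item[(A)] The ring $\sO(r)$ is a semifir, and its finitely generated right ideals are closed \cite[Theorems 4.3 and 4.5]{AMS}.
\item[(B)] A square matrix over $\sO(r)$ is full if and only if it is invertible at some matrix point of norm less than $r$ \cite[Lemma 5.8]{AMS}.
\item[(C)] If $t<s$, every element of $\GL_k(\sO(s))$ is a $\|\cdot\|_{\infty,t}$-limit of elements of $\GL_k(\sO_d)$ \cite[Lemma 3.6]{AMS}.
\end{itemize}
A row of $k$ distinct monomials of equal length embeds $\sO(r)^k$ continuously into $\sO(r)$ as a right module. So (A) implies that finitely generated submodules of $\sO(r)^k$ are closed. By (B) and the identity theorem, finitely many full matrices are simultaneously invertible at matrix points of arbitrarily small norm. In particular, a full matrix remains full over $\sO(s)$ for $s<r$, and can be cancelled from products over that ring.

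Reversing words and transposing matrices is an anti-automorphism over each $\sO(s)$, and it preserves $\|\cdot\|_2$. We call it \emph{transposition}.

Finally, we recall Cohn's theory for a semifir $\sR$ \cite[Sections 0.5 and 3.2]{Cohn}. A $k\times k$ matrix is full precisely when it is not the product of a $k\times(k-1)$ and a $(k-1)\times k$ matrix. The modules $M_F=\sR^k/F\sR^k$, with $F$ full, are called \emph{torsion modules}. They form a full abelian subcategory of the right $\sR$-modules. The torsion submodules of $M_F$ are the modules $A\sR^k/F\sR^k\cong M_B$, where $F=AB$ with $A,B$ square. Thus $F$ is an atom exactly when $M_F$ is simple in this category. Moreover, $M_F\cong M_G$ exactly when $F$ and $G$ are stably associated.

\section{Ideals and their matrix zeros}\label{sec:null}

Fix $0\ne F\in(\Hh)^{k\times\ell}$ and $0<q<1$. Define
\[
\cJ=\{h\in(\Hh)^k : y\,h(X)=0\text{ for every zero }(X,y)\text{ of }F\text{ with }\|X\|<q\},
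\]
where operator zeros are included. This is a closed right-invariant subspace. Because zeros can be added by direct sums, their evaluation functionals form a linear space. By definition, this space is dense in the annihilator of $\cJ$. We will replace $F$ by the inner function of $\cJ$, find one operator zero at which the equation $y\Theta(X)=0$ is uniformly non-degenerate, and then solve this equation near finite-dimensional compressions of that zero.

\begin{lem}\label{lem:wander}
For $t<q$, let $\cN_t=\overline{\Ran}\,F(tL)$. An element $h\in(\Hh)^k$ lies in $\cJ$ if and only if $h_t\in\cN_t$ for all $0<t<q$. The wandering dimension of $\cJ$ is at most $\ell$.
\end{lem}
\begin{proof}
If $y$ annihilates $\cN_t$, then $(tL,y)$ is a zero of $F$. For $h\in\cJ$ this gives $y(h_t)=y\,h(tL)1=0$, so $h_t\in\cN_t$. Conversely, let $(X,y)$ be a zero with $\|X\|<t<q$. If $h_t=\lim F_tp_i$ with polynomial columns $p_i$, evaluation at $X/t$ gives $y\,h(X)=0$.

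Suppose that $\cJ\ominus\sum\cJ z_j$ has a subspace $\mathcal E$ of dimension $\ell+1$. Since $\cN_t$ has wandering dimension at most $\ell$, the space
\[
\mathcal E_t=\Big\{h\in\mathcal E : h_t\in\sum_j\cN_tz_j\Big\}
\]
is non-zero. For $t'<t$, the contraction $g\mapsto g_{t'/t}$ maps $\cN_t$ into $\cN_{t'}$, so $\mathcal E_t\subseteq\mathcal E_{t'}$. By finite dimensionality, some $h\neq0$ lies in every $\mathcal E_t$. Then $h=\sum_j(h/j)z_j$ and $(h/j)_t\in\cN_t$ for all $t<q$. Hence $h\in\sum\cJ z_j$, a contradiction.
\end{proof}

Write $\cJ=\Theta\,(\Hh)^m$ with $\Theta$ inner and $m\le\ell$. The columns of $\Theta$ lie in $\cJ$, and $F=\Theta T$ for a matrix $T$ over $\Hh$. Therefore $F$ and $\Theta$ have the same zeros of norm less than $q$.

\begin{lem}\label{lem:lower}
There are finitely many evaluation functionals $\kappa_1,\dots,\kappa_p$ of zeros of norm less than $q$ such that
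\begin{equation}\label{eq:lower}
\|\xi\|\le4\Big(\|\Theta(Z)\xi\|+\sum_{i=1}^p\sum_{j=1}^d\|(\partial_{j,\kappa_i}\Theta)(Z)\xi\|\Big)
\end{equation}
for every point $Z$, on any $\cH$, with $\|Z\|\le q$, and every $\xi\in\C^m\otimes\cH$.
\end{lem}
\begin{proof}
Let $\mathcal K=(\Hh)^k\ominus\cJ$. For a non-empty word $\om$, $e\in\C^m$ and $g\in(\Hh)^m$,
\[
\langle(\Theta/\om)e,\Theta g\rangle=\langle\Theta e,\Theta gz^\om\rangle=\langle e,gz^\om\rangle=0 .
\]
So $\Theta/\om$ maps $\C^m$ into $\mathcal K$. By \eqref{eq:basic} we may define
\[
\gamma_j=\sum_\beta\big((\Theta/j\beta)\otimes Z^\beta\big)\xi\in\mathcal K\otimes\cH .
\]
Consider the sum of $(\hat\Theta_{\alpha\beta}z^\alpha\otimes Z^\beta)\xi$ over all pairs of words $\alpha,\beta$. Separating the terms with $\beta$ empty, or instead those with $\alpha$ empty, gives
\[
(\Theta\otimes I)\xi+\sum_j(I\otimes Z_j)\gamma_j=\Theta(Z)\xi+\sum_j(R_j\otimes I)\gamma_j
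\]
in $(\Hh)^k\otimes\cH$. Here $\Theta$ on the left is the isometry $\C^m\to(\Hh)^k$, and $\Theta(Z)\xi$ is regarded as a constant series. Consequently
\begin{equation}\label{eq:gamma}
\|\xi\|\le\|\Theta(Z)\xi\|+2\sum_j\|\gamma_j\| .
\end{equation}

By Gram--Schmidt, the annihilator of $\cJ$ has an orthonormal basis $\kappa_1,\kappa_2,\dots$ consisting of evaluation functionals. Let $\Pi_p$ be the projection of $\mathcal K$ onto the common kernel of $\kappa_1,\dots,\kappa_p$. Since $(\kappa_i\otimes I)\gamma_j=(\partial_{j,\kappa_i}\Theta)(Z)\xi$, \eqref{eq:basic} gives
\[
\|\gamma_j\|\le\sum_{i\le p}\|(\partial_{j,\kappa_i}\Theta)(Z)\xi\|+\|\xi\|\sum_{N\ge0}q^N\Big(\sum_{|\beta|=N}\|\Pi_p(\Theta/j\beta)\|_2^2\Big)^{1/2}.
\]
Each inner sum is at most $m$ and tends to $0$ as the basis is exhausted. By dominated convergence, the series is at most $1/(4d)$ for a suitable $p$, which does not depend on $Z$ or $\xi$. Substitution into \eqref{eq:gamma} proves \eqref{eq:lower}.
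\end{proof}

\begin{prop}\label{prop:approx}
Every evaluation functional of a zero of $F$ of norm less than $q$ is a norm limit of evaluation functionals of regular matrix zeros of $\Theta$ of norm less than $q$.
\end{prop}
\begin{proof}
Let $\kappa_0$ be the given functional, and take $\kappa_1,\dots,\kappa_p$ from Lemma \ref{lem:lower}. Forming a direct sum, we obtain a single zero $(X,y)$ of $\Theta$ on a space $\cH$, with $\|X\|<q$, and vectors $v_0,\dots,v_p$ such that $\kappa_i=\kappa_{X,y,v_i}$.

Choose increasing finite-dimensional subspaces $\cH_n$ which contain the $v_i$ and have dense union. Let $X^{(n)}$ be the compression of $X$ to $\cH_n$, and let $y_n$ be the restriction of $y$ to $\C^k\otimes\cH_n$. Then $\|X^{(n)}\|\le\|X\|$, and monomials in $X^{(n)}$ and their adjoints converge strongly. By \eqref{eq:basic},
\[
\varepsilon_n:=\|y_n\Theta(X^{(n)})\|\to0,\qquad\kappa_{i,n}:=\kappa_{X^{(n)},y_n,v_i}\to\kappa_i\quad\text{in norm}.
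\]
By \eqref{eq:partial}, for large $n$ the inequality \eqref{eq:lower} holds with $\kappa_{i,n}$ in place of $\kappa_i$ and $8$ in place of $4$.

Consider $\Phi_n(W,\eta)=\eta\Theta(W)$ for points $W$ on $\cH_n$. Give the pairs the norm $\max(\|W\|,\|\eta\|)$, and let $D_n$ be the derivative of $\Phi_n$ at $(X^{(n)},y_n)$. For $\xi\in\C^m\otimes\cH_n$, the functional $D_n^*\xi$ is
\[
(K,\eta)\mapsto y_nD\Theta(X^{(n)})[K]\,\xi+\eta\,\Theta(X^{(n)})\xi .
\]
Testing on $\eta$, and on the rank-one directions in \eqref{eq:rankone}, shows that
\[
\|\Theta(X^{(n)})\xi\|\le\|D_n^*\xi\|,\qquad\|(\partial_{j,\kappa_{i,n}}\Theta)(X^{(n)})\xi\|\le\|v_i\|\,\|D_n^*\xi\| .
\]
Take $Z=X^{(n)}$ in the perturbed form of \eqref{eq:lower}. We get $\|D_n^*\xi\|\ge c\|\xi\|$ for all large $n$, with $c>0$ independent of $n$. By duality, every row $w$ in the target has a preimage under $D_n$ of norm at most $\|w\|/c$.

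On the ball of radius $q-\|X\|$ about $(X^{(n)},y_n)$, the holomorphic map $\Phi_n$ is bounded by $\|y\|+1$. By the Cauchy estimates there is $0<\delta<q-\|X\|$, independent of $n$, such that $\|D\Phi_n-D_n\|\le c/2$ on the concentric ball of radius $\delta$. Let $n$ be so large that $2\varepsilon_n/c<\delta$. Starting from $x_0=(X^{(n)},y_n)$, put $x_{i+1}=x_i-u_i$, where
\[
D_nu_i=\Phi_n(x_i),\qquad\|u_i\|\le\|\Phi_n(x_i)\|/c .
\]
Inductively, the iterates stay in the ball of radius $\delta$ and $\|\Phi_n(x_{i+1})\|\le\frac c2\|u_i\|\le\frac12\|\Phi_n(x_i)\|$. They converge to a zero $(W^{(n)},\eta_n)$ of $\Theta$ within distance $2\varepsilon_n/c$ of $x_0$. This zero has norm less than $q$. It is regular, because the derivative there is within $c/2$ of $D_n$. Finally, $\kappa_{W^{(n)},\eta_n,v_0}\to\kappa_0$ on monomials, and hence in norm.
\end{proof}

\begin{thm}[Matrix Nullstellensatz]\label{thm:null}
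Let $r\in(0,+\infty]$, $F\in\sO(r)^{k\times\ell}$ and $h\in\sO(r)^k$. Then $h\in F\,\sO(r)^\ell$ if and only if $\Ran h(X)\subseteq\Ran F(X)$ for every matrix point with $\|X\|<r$.
\end{thm}
\begin{proof}
The condition is clearly necessary. It says that $y\,h(X)=0$ at every matrix zero of $F$. If $F=0$, then $h$ vanishes at all matrix points and so $h=0$. Otherwise fix $t<r$, and rescale so that $t<q<1<r$ for some $q$. Now $F$ and $h$ have entries in $\Hh$. By Proposition \ref{prop:approx}, $h\in\cJ$, and by Lemma \ref{lem:wander}, $h_t\in\cN_t$. So $h$ lies in the closure of $F\,\sO(r)^\ell$ for the norm of $\Hh(t)$. As $t$ was arbitrary, $h$ lies in the closure of this module in $\sO(r)^k$. The module is closed by (A).
\end{proof}

Applying the theorem to the columns of the identity matrix gives the following.

\begin{cor}\label{cor:unit}
A matrix over $\sO(r)$ is right invertible if and only if it is surjective at every matrix point of norm less than $r$. For $0<q\le r$, a square matrix $F$ over $\sO(r)$ is invertible over $\sO(q)$ if and only if $\rho(F)\ge q$.
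\end{cor}

In \cite{JMS}, the \emph{singularity space} of $f\in\Hh$ consists of those $h\in\Hh$ that vanish at all zeros of $f$, including operator zeros. An inner function is called \emph{Blaschke} if its range is its singularity space, and \emph{singular} if it is invertible at all operator points of norm less than $1$. Since $\Hh\subseteq\sO(1)$, the case $r=1$ applies to these notions.

\begin{cor}
The singularity space of $f\in\Hh$ equals $\Hh\cap f\,\sO(1)$, and it is determined by the matrix zeros of $f$. An inner function is singular if and only if it is invertible at every matrix point of the open unit row-ball.
\end{cor}

\begin{remark}\label{rem:sharp}
Let $J$ be the closed right ideal of $\sO_d$ generated by all $z^\om(1-z_1z_2)$. If $(X,y)$ is a common matrix zero, then $X_1X_2$ acts as the identity on the finite-dimensional invariant space spanned by the rows $yX^\om$. So does $X_2X_1$, and therefore $1-z_2z_1$ vanishes at $(X,y)$. Evaluation at $X_1=S^*$, $X_2=S$, with $S$ the unilateral shift, shows that $1-z_2z_1\notin J$. Thus Theorem \ref{thm:null} does not extend to all closed right ideals.
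\end{remark}

\section{Poles of NC meromorphic functions}\label{sec:poles}

Every element of $\sM(r)$ can be written as $f=e+bA^{-1}c$, where $A$ is full, $b$ is a row, $c$ is a column, and all entries lie in $\sO(r)$. We say that $f$ is \emph{defined at $0$} if $A(0)$ can be taken invertible. Then $f$ has a Taylor series at $0$ and is a meromorphic matrix function on each level. For rational functions, the singularities are described by a minimal realization \cite{KVV2,Vol1}. In the next proof, the Beurling theorem takes the place of minimization.

\begin{thm}\label{thm:poles}
Let $f\in\sM(r)$ be defined at $0$, and let $0<q\le r$. Suppose that on each level $f$ extends holomorphically to $\{\|X\|<q\}$. Then the Taylor series of $f$ belongs to $\sO(q)$.
\end{thm}
\begin{proof}
After rescaling, it suffices to assume $q>1$ and prove that $f\in\sO(1)$. Write $f=e+bA^{-1}c$ with $A$ of size $k$ and $A(0)$ invertible. Let $\cB$ be the space of rows $h\in(\Hh)^{1\times k}$ for which $hA^{-1}c$ extends holomorphically to each level of the open unit ball. It is left-invariant and contains $b$ and the rows of $A$. It is also closed. Indeed, on each level the condition says that $\det A$ divides the entries of $h\operatorname{adj}(A)\,c$, and principal ideals of holomorphic functions are closed under locally uniform limits.

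Suppose that $h\in\cB$ and $h(0)=0$, and write $h=\sum_jz_jh_j$. If $A(X)$ is invertible, then the upper right corner of $hA^{-1}c$ at the point $\left(\begin{smallmatrix}0&H\\0&X\end{smallmatrix}\right)$ is $\sum_jH_j\,(h_jA^{-1}c)(X)$. Take one $H_j$ to be a small multiple of the identity and the others to be zero. This shows that $h_j\in\cB$. So evaluation at $0$ is injective on $\cB\ominus\sum z_j\cB$, and this space has dimension $m\le k$.

By the Beurling theorem and transposition, $\cB=(\Hh)^{1\times m}\Psi$ for an $m\times k$ matrix $\Psi$ whose rows lie in $\cB$. Write $A=B\Psi$ and $b=b'\Psi$, with $B,b'$ over $\Hh$. Since $A(0)$ is invertible, $m=k$ and $B(0)$ is invertible. The function $B^{-1}c=\Psi A^{-1}c$ is holomorphic on every level. Hence $\Ran c(X)\subseteq\Ran B(X)$ at all matrix points of the unit ball. Theorem \ref{thm:null} gives $B^{-1}c\in\sO(1)^k$, and so $f=e+b'B^{-1}c\in\sO(1)$.
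\end{proof}

Tuples of compact operators arise as realizations of NC entire and meromorphic functions \cite{AMS2}. For them we obtain a counterpart of the Berger--Wang formula \cite{BW}, whose classical form was extended to compact operators by Shulman and Turovskii \cite{ST}. Here $\spr$ denotes the spectral radius.

\begin{cor}
If $A_1,\dots,A_d$ are compact operators on a Hilbert space, then
\[
\lim_{N\to\infty}\Big\|\sum_{|\om|=N}(A^\om)^*A^\om\Big\|^{1/2N}=\sup\Big\{\spr\Big(\sum_jA_j\otimes X_j\Big) : X\text{ a matrix point},\ \|X\|\le1\Big\}.
\]
\end{cor}
\begin{proof}
The left side equals $\spr(\sum A_j\otimes L_j)$. By \eqref{eq:basic}, it is at least the right side, which we call $\sigma$. Let $q>0$ satisfy $q\sigma<1$. Choose a finite-rank projection $\Pi$ such that $A'_j=\Pi^\perp A_j\Pi^\perp$ satisfies $\sum\|A'_j\|^2<q^{-2}$. For $\|X\|<q$, the $\Pi^\perp$ corner of $I-\sum A_j\otimes X_j$ is invertible by a Neumann series. Its Schur complement is $F(X)$ for a finite square matrix $F$ over $\sO(q)$. By the choice of $q$, $F$ is invertible at matrix points, and hence over $\sO(q)$ by Corollary \ref{cor:unit}. Evaluating at $\zeta L$ for $|\zeta|<q$ gives $\spr(\sum A_j\otimes L_j)\le1/q$.
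\end{proof}

\section{Factorization in $\sO_d(r)$}\label{sec:factor}

All factorizations in this section are into square matrices. For $0<q<r$, call a square matrix a \emph{$q$-unit} if it is invertible over $\sO(q)$. By Corollary \ref{cor:unit}, this means that its determinant has no zero of norm less than $q$. In particular, factors of $q$-units are $q$-units, the property is invariant under stable association, and every atom $P$ has $\rho(P)<r$. We begin with a substitute for Jensen's inequality.

\begin{lem}\label{lem:jensen}
Let $F\in\sO(r)^{k\times k}$ be full and $0<q<r$. There is a bound, depending only on $F$ and $q$, for the number of factors that are not $q$-units in any factorization $F=G_1\cdots G_m$ over $\sO(r)$.
\end{lem}
\begin{proof}
Rescale so that $q<1<r$. Fix a matrix point $X$ with $\|X\|<q$ and $F(X)$ invertible. Let $G_1\cdots G_j=\Theta_jT_j$ be the inner--outer factorization, with $\Theta_0=T_0=I$. The matrix $\Theta_j$ has at most $k$ columns, and at least $k$ because $\Theta_j(X)$ is surjective. So $T_j$ is square and outer, and thus invertible at matrix points. We have $\Theta_j=\Theta_{j-1}V_j$ with $V_j$ inner, and $T_{j-1}G_j=V_jT_j$.

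Suppose that $G_j$ is not a $q$-unit. Then $yV_j(Y)=0$ for some matrix point with $\|Y\|<q$ and some unit row $y$. The function $\zeta\mapsto yV_j(\zeta Y/q)$ is bounded by $1$ on the unit disk and vanishes at $\zeta=q$. By the Schwarz lemma, its value at $0$ has norm at most $q$. So the contraction $V_j(0)$ has a singular value at most $q$, and $|\det V_j(0)|\le q$. The Schwarz--Pick lemma for $\zeta\mapsto\det V_j(\zeta X/q)$ now gives
\[
|\det V_j(X)|\le\theta:=\frac{2q}{1+q^2}<1 .
\]
The other factors satisfy $|\det V_j(X)|\le1$. If $N$ factors are not $q$-units, then $0<|\det\Theta_m(X)|\le\theta^N$. This bounds $N$, since $\Theta_m$ is the inner factor of $F$.
\end{proof}

\begin{lem}\label{lem:theta}
Let $G\in\sO(r)^{k\times k}$ be full and $0<q<s<r$. There are $k\times k$ matrices $\Theta^s$ and $T^s$ over $\Hh(s)$ such that $G=\Theta^sT^s$, the matrix $T^s$ is a $q$-unit, and
\[
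\Theta^s\,\Hh(s)^k=\Hh(s)^k\cap G\,\sO(q)^k .
\]
If $\rho(G)<q$, then $G$ has a regular matrix zero $(X,y)$ with $\|X\|<q$ and $y\ne0$.
\end{lem}
\begin{proof}
Rescale so that $s=1$, and form $\cJ=\Theta\,(\Hh)^m$ and $G=\Theta T$ as in Section \ref{sec:null}. By Theorem \ref{thm:null} for the radius $q$, we have $\cJ=(\Hh)^k\cap G\,\sO(q)^k$. Lemma \ref{lem:wander} gives $m\le k$, and fullness gives $m=k$. Also $\Theta=GW$ with $W$ over $\sO(q)$. Thus $WT=I$, and $T$ is a $q$-unit.

If $\rho(G)<q$, then $G$ has a non-zero evaluation functional. Proposition \ref{prop:approx} supplies a regular matrix zero $(X,y)$ of $\Theta$ with $\|X\|<q$ and $y\neq0$. At this zero, the derivative of $\eta G(W)$ is that of $\eta\Theta(W)$ multiplied by the invertible matrix $T(X)$. So the zero is regular for $G$.
\end{proof}

The next lemma removes a largest $q$-unit from the right of a full matrix. The passage to the limit uses convergence factors, as in the proof of \cite[Theorem 4.3]{AMS}.

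\begin{lem}\label{lem:saturate}
Let $G\in\sO(r)^{k\times k}$ be full and $0<q<r$. Then $G=AT$ over $\sO(r)$, where $T$ is a $q$-unit and every right factor of $A$ that is a $q$-unit is invertible over $\sO(r)$. The same holds with left and right exchanged.
\end{lem}
\begin{proof}
For $q<s'<s''<r$, Lemma \ref{lem:theta} gives $\Theta^{s''}=\Theta^{s'}V(s',s'')$ with $V(s',s'')$ over $\sO(s')$. Fix $q<s<s^+<r$. We claim that $V(s',s'')$ is an $s$-unit for all $s''>s'$, once $s'$ is large enough. Otherwise there would be factorizations
\[
G=\Theta^{\sigma_1}V(\sigma_1,\sigma_2)\cdots V(\sigma_{N-1},\sigma_N)T^{\sigma_N},\qquad s^+<\sigma_1<\dots<\sigma_N,
\]
over $\sO(s^+)$ with arbitrarily many factors that are not $s$-units. This contradicts Lemma \ref{lem:jensen}.

We can therefore choose radii $q<s_0<s_1<\cdots$ tending to $r$ such that the matrices $A_i=\Theta^{s_{i+1}}$ satisfy $A_{i+1}=A_iV_i$ with $V_i$ an $s_i$-unit. Put $U_1=I$. Using (C), choose $U_{i+1}\in\GL_k(\sO_d)$ inductively so that
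\[
W_i=U_i^{-1}V_iU_{i+1}\quad\text{satisfies}\quad\|W_i-I\|_{\infty,s_{i-1}}<2^{-i}.
\]
The product $W_iW_{i+1}\cdots$ converges to an $s_{i-1}$-unit. The series $A=A_iU_iW_iW_{i+1}\cdots$ does not depend on $i$, so its entries lie in $\sO(r)$. Moreover,
\[
A\,\sO(s_{i-1})^k=A_i\,\sO(s_{i-1})^k,\qquad A\,\sO(q)^k=G\,\sO(q)^k .
\]
In particular, $A$ is full. If $h\in\sO(r)^k\cap G\,\sO(q)^k$, then $h\in A\,\sO(s_{i-1})^k$ for every $i$. The quotient is unique, so $h\in A\,\sO(r)^k$.

Applied to the columns of $G$, this gives $G=AT$, and $T$ is a $q$-unit. Suppose that $A=A'T'$ over $\sO(r)$ with $T'$ a $q$-unit. The columns of $A'$ lie in $G\,\sO(q)^k$, so $A'=AW=A'T'W$ with $W$ over $\sO(r)$. Hence $T'$ is invertible. The last assertion follows by transposition.
\end{proof}

A \emph{divisor} is a formal sum $\sum m_P[P]$ over stable association classes of atoms, with non-negative integer coefficients. It is \emph{locally finite} if, for each $q<r$, only finitely many classes with $\rho(P)<q$ occur.

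\begin{thm}[NC Weierstrass theorem]\label{thm:weier}
Let $r\in(0,+\infty]$.
\begin{itemize}
\item[(i)] For every full $F\in\sO(r)^{k\times k}$ and $0<q<r$, there is a factorization
\begin{equation}\label{eq:fact}
F=T_0P_1T_1\cdots P_mT_m
\end{equation}
over $\sO(r)$ in which the $T_i$ are $q$-units and the $P_i$ are atoms with $\rho(P_i)<q$.
\item[(ii)] For an atom $P$, the number $m_P(F)$ of the $P_i$ that are stably associated to $P$ is the same for all such factorizations with $q>\rho(P)$. The divisor $\dv F=\sum m_P(F)[P]$ is locally finite, and $\dv FG=\dv F+\dv G$. It vanishes exactly when $F$ is invertible.
\item[(iii)] A divisor belongs to a full $k\times k$ matrix if and only if it is locally finite and each of its classes contains a $k\times k$ atom.
\end{itemize}
\end{thm}
\begin{proof}
(i) If $F$ is a $q$-unit, take $m=0$. Otherwise, Lemma \ref{lem:jensen} gives a longest factorization $F=G_1\cdots G_m$ in which no factor is a $q$-unit. Fix $G=G_i$. In any splitting of $G$ into two factors, one of them is a $q$-unit. Apply Lemma \ref{lem:saturate} on the right to get $G=AT$, and then on the left to get $A=T'P$. The matrix $P$ is not a $q$-unit. If $P=P'P''$, then one of $T'P'$ and $P''T$ is a $q$-unit, and hence so is $P'$ or $P''$. In the first case $P'$ is invertible by the choice of $P$. In the second, $P''$ is invertible because it is a right factor of $A$. So $P$ is an atom.

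(ii) Two factorizations give two chains of torsion submodules of $M_F$. By the Schreier refinement theorem, they have refinements with isomorphic factors. An atom admits no proper refinement. A $q$-unit refines only into $q$-units, and none of these is stably associated to $P$. So the two counts agree. The remaining statements follow from (i) and Corollary \ref{cor:unit}.

(iii) Necessity follows from (i), and a finite divisor is realized by a finite product. Otherwise, list $k\times k$ representatives $P_1,P_2,\dots$ with multiplicity, so that $\rho(P_i)\to r$. For all large $i$, choose $0<t_i<\rho(P_i)$ with $t_i\to r$. By Corollary \ref{cor:unit} and (C), there are $U_i\in\GL_k(\sO_d)$ with $\|P_iU_i-I\|_{\infty,t_i}<2^{-i}$. Put $U_i=I$ for the other indices. The product $F=P_1U_1P_2U_2\cdots$ converges in $\sO(r)^{k\times k}$, and for each $q<r$ its far tails are $q$-units. Thus $F$ is full and has the prescribed divisor.
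\end{proof}

\section{Determinants and divisors}\label{sec:loci}

We now show that each atom has a simple zero at which finitely many other prescribed atoms are invertible. Put $\sR=\sO(r)$. For an atom $E$ of size $k$, let $N_E=\sR^{1\times k}/\sR^{1\times k}E$ be the left-handed counterpart of $M_E$. The first lemma says that principal parts at distinct atoms cannot cancel.

\begin{lem}\label{lem:parts}
Let $E_1,\dots,E_p$ be atoms, no two of which are stably associated. Then the linear map
\[
\bigoplus_iN_{E_i}\otimes_\C M_{E_i}\to\sM(r)/\sR,\qquad a\otimes b\mapsto aE_i^{-1}b,
\]
is injective.
\end{lem}
\begin{proof}
By Schur's lemma, $\operatorname{End}M_{E_i}$ is a division algebra over $\C$. Choose a matrix point $X$, of level $n$, at which $E_i$ is singular. Evaluation at $X$ makes $\C^{1\times n}$ a right $\sR$-module. The space $\operatorname{Hom}(M_{E_i},\C^{1\times n})$ is the left kernel of $E_i(X)$, so it is non-zero and finite-dimensional. The division algebra acts on it, and hence equals $\C$.

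Let $\sum_\nu a_\nu\otimes b_\nu$ lie in the kernel, with the $\nu$th term in the summand $i(\nu)$. We may assume that the $b_\nu$ belonging to each $M_{E_i}$ are linearly independent. Choose representatives, assemble them into a row $a$ and a column $b$, and put $E=\bigoplus_\nu E_{i(\nu)}$. Then $c=aE^{-1}b$ lies in $\sR$. The following bordered matrix is singular over $\sM(r)$, so it is not full:
\[
\begin{pmatrix}E&b\\a&c\end{pmatrix}=\begin{pmatrix}A\\a'\end{pmatrix}\begin{pmatrix}B&b'\end{pmatrix},
\]
with $A,B$ square and all entries in $\sR$. The class of $b=Ab'$ lies in the torsion submodule of $M_E=\bigoplus_\nu M_{E_{i(\nu)}}$ determined by $A$.

If this submodule were proper, semisimplicity would give a non-zero homomorphism from $M_E$ to some $M_{E_i}$ that vanishes on it. Such a homomorphism is a scalar combination of coordinate projections, which contradicts the independence of the $b_\nu$. So $A$ is invertible, and $a=a'A^{-1}E$. Every $a_\nu$ is therefore zero in $N_{E_{i(\nu)}}$.
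\end{proof}

Let $E$ be an atom and $X$ a matrix point of level $n$ with $\|X\|<r$. Let $\eta E(X)=0$ and $E(X)\xi=0$. For an index $\mu=(j,u)$ with $1\le j\le d$ and $1\le u\le n$, define
\[
a_\mu(\eta)=\sum_{\alpha,\beta}\eta\,(\hat E_{\alpha j\beta}\otimes X^\alpha e_u)\,z^\beta,\qquad
b_\mu(\xi)=\sum_{\alpha,\beta}z^\alpha\,(\hat E_{\alpha j\beta}\otimes e_u^*X^\beta)\,\xi ,
\]
where $e_u$ is the standard basis vector. The row $a_\mu(\eta)$ has the form $\partial_{j,\kappa}E$, so its entries lie in $\sR$, by rescaling. The same estimate applies to the column $b_\mu(\xi)$, because $\sum_{|\beta|=N}|e_u^*X^\beta e_w|^2\le\|X\|^{2N}$.

\begin{lem}\label{lem:inj}
The linear maps $\eta\mapsto(a_\mu(\eta))_\mu\in N_E^{dn}$ and $\xi\mapsto(b_\mu(\xi))_\mu\in M_E^{dn}$ are injective.
\end{lem}
\begin{proof}
Write $a_{j,v}$ for the row defined as above with $v\in\C^n$ in place of $e_u$. Telescoping over the splittings of each word gives
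\[
\sum_j\big(z_ja_{j,v}-a_{j,X_jv}\big)=\eta(I\otimes v)E-\eta E(X)(I\otimes v)=\eta(I\otimes v)E .
\]
If $\eta$ is in the kernel, then $a_{j,v}=c_{j,v}E$ for rows $c_{j,v}$ over $\sR$ that depend linearly on $v$. Cancelling $E$, we obtain
\[
\eta(I\otimes v)=\sum_j\big(z_jc_{j,v}-c_{j,X_jv}\big).
\]
Take $v=e_u$, evaluate at $X$, multiply on the left by $e_u^*$, and sum over $u$. The left side becomes $\eta$. The right side becomes
\[
\sum_{j,u,w}\big((X_j)_{uw}\,e_w^*c_{j,e_u}(X)-(X_j)_{wu}\,e_u^*c_{j,e_w}(X)\big)=0 .
\]
So $\eta=0$. The proof for $\xi$ is the mirror image.
\end{proof}

\begin{prop}\label{prop:separate}
Let $P,Q_1,\dots,Q_p$ be atoms, no two of which are stably associated, and let $\rho(P)<q<r$. There is a matrix point $X$ with $\|X\|<q$ at which every $Q_i$ is invertible and $\det P$ vanishes with non-zero differential.
\end{prop}
\begin{proof}
Let $E$ range over $P,Q_1,\dots,Q_p$. By Lemma \ref{lem:theta}, $P$ has regular matrix zeros $(X,y)$ with $\|X\|<q$ and $y\ne0$. Among these, on all levels, choose one that minimizes $\sum_E\dim\Ker E(X)$. We show that $X$ has the required properties by coupling it to an arbitrary second point.

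Let $Y$ be a matrix point with $\|Y\|<q$ at which every $E$ is invertible. Fix indices $\mu=(j,u)$ and $\nu=(j',u')$, and a row $w$ and a column $w'$ of the size of $Y$. Let $H,H'$ be the tuples whose only non-zero entries are $H_j=e_uw$ and $H'_{j'}=w'e_{u'}^*$. For small $t\in\C$ and small $K$, put
\[
Z(t,K)=\begin{pmatrix}X+K&tH\\tH'&Y\end{pmatrix}.
\]
Let $S_E$ be the Schur complement of the lower right block of $E(Z(t,K))$. Conjugation by $I\oplus(-I)$ shows that $S_E$ is even in $t$. So it is holomorphic in $(\tau,K)$, where $\tau=t^2$, and
\[
S_E(\tau,K)=E(X)+\Lambda_E(\tau,K)+\text{higher order terms},\qquad\Lambda_E(\tau,K)=DE(X)[K]+\tau\Sigma_E .
\]
To compute $\Sigma_E$, let $\eta,\xi$ be left and right null vectors of $E(X)$. The coefficient of $t$ in the upper right block, multiplied by $\eta$, is $w\,a_\mu(\eta)(Y)$. The coefficient of $t$ in the lower left block, applied to $\xi$, is $b_\nu(\xi)(Y)\,w'$. Therefore
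\begin{equation}\label{eq:sigma}
\eta\,\Sigma_E\,\xi=w\,\big(c-a_\mu(\eta)E^{-1}b_\nu(\xi)\big)(Y)\,w',
\end{equation}
where the upper left block contributes
\[
c=\sum_{\alpha,\beta,\gamma}\eta\,(\hat E_{\alpha j\beta j'\gamma}\otimes X^\alpha e_ue_{u'}^*X^\gamma)\,\xi\;z^\beta .
\]
This series is obtained from $a_\mu(\eta)$ by the operation that defines $b_\nu$, so $c\in\sR$.

By regularity, the equation $y'S_P(\tau,K)=0$ defines a complex manifold $\mathcal V$ near the point $(\tau,K,y')=(0,0,y)$. Each point of $\mathcal V$ gives a zero of $P$ at $Z(t,K)$ close to $(X\oplus Y,\,y\oplus0)$. The latter zero is regular, since $P(Y)$ is invertible, and regularity is an open condition. Kernel dimensions cannot increase under small perturbations. So minimality forces each $S_E$ to have constant rank on $\mathcal V$ near the base point. It follows that
\[
\eta\,\Lambda_E(\tau,K)\,\xi=0
\]
for all null vectors $\eta,\xi$ of $E(X)$, whenever $(\tau,K)$ comes from a tangent vector of $\mathcal V$. A pair $(\tau,K)$ comes from a tangent vector exactly when $y\Lambda_P(\tau,K)$ annihilates $\Ker P(X)$. By linear algebra, for each $E,\eta,\xi$ there is $\xi'\in\Ker P(X)$ such that
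\begin{equation}\label{eq:compare}
\eta\,\Lambda_E(\tau,K)\,\xi=y\,\Lambda_P(\tau,K)\,\xi'\qquad\text{for all }\tau,K .
\end{equation}
By regularity, $\xi'$ is already determined by the case $\tau=0$. Hence it does not depend on $Y,w,w',\mu$ or $\nu$.

Take $K=0$ in \eqref{eq:compare} and use \eqref{eq:sigma}. For each $\mu,\nu$ there is $c'\in\sR$ such that
\[
g=c'+a_\mu(\eta)E^{-1}b_\nu(\xi)-a_\mu(y)P^{-1}b_\nu(\xi')
\]
vanishes at every admissible $Y$; in the last term, $a_\mu$ and $b_\nu$ are formed from $P$. This implies $g=0$ in $\sM(r)$. Indeed, $g$ is the Schur complement of $E\oplus P$ in a bordered matrix over $\sR$. If $g\ne0$, this matrix is full, and by (B) it is invertible at some admissible $Y$. Then $g(Y)$ would be invertible.

Now apply Lemma \ref{lem:parts}. If $E=Q_i$, then $a_\mu(\eta)\otimes b_\nu(\xi)=0$ for all $\mu,\nu$. By Lemma \ref{lem:inj}, $\eta\otimes\xi=0$. As $\eta,\xi$ were arbitrary null vectors, $Q_i(X)$ is invertible. If $E=P$, the same two lemmas give $\eta\otimes\xi=y\otimes\xi'$. So the left kernel of $P(X)$ is $\C y$, and $P(X)$ has corank one. The differential of $\det P$ at $X$ is then a non-zero multiple of $K\mapsto y\,DP(X)[K]\,\xi$, where $\xi$ spans $\Ker P(X)$. It is non-zero by regularity.
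\end{proof}

\begin{thm}\label{thm:loci}
Let $F,G$ be full matrices over $\sO(r)$, not necessarily of the same size.
\begin{itemize}
\item[(i)] We have $\dv F\le\dv G$ if and only if, on every level of the ball of radius $r$, $\det G$ is a holomorphic multiple of $\det F$.
\item[(ii)] Every atom of $\dv F$ occurs in $\dv G$ if and only if $\det G$ vanishes at every matrix point of the ball at which $\det F$ vanishes.
\end{itemize}
In particular, two atoms are stably associated if and only if they have the same free locus.
\end{thm}
\begin{proof}
Fix $q<r$ and a level. By \eqref{eq:fact}, on $\{\|X\|<q\}$ we have
\begin{equation}\label{eq:det}
\det F=u\prod_{\rho(P)<q}(\det P)^{m_P(F)},
\end{equation}
where $u$ is holomorphic and nowhere zero, and $P$ runs over representatives of the classes in $\dv F$. The same holds for $G$. This proves that each condition on divisors implies the corresponding condition on determinants. In (i), the quotients for different $q$ agree unless $\det F$ vanishes identically on the level, and in that case $\det G$ does too.

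Conversely, let $P$ be an atom and choose $\rho(P)<q<r$. Apply Proposition \ref{prop:separate} to $P$ and the finitely many other classes $Q$ in $\dv F+\dv G$ with $\rho(Q)<q$. At the resulting point, \eqref{eq:det} shows that $\det F$ vanishes to order exactly $m_P(F)$, and $\det G$ to order exactly $m_P(G)$. Both converse implications follow.
\end{proof}

\section{Outlook}\label{sec:outlook}

Our arguments use the Hilbert space geometry of the row-ball through the Beurling theorem. They do not cover the balls of other operator spaces, although the results for entire functions are independent of that choice. They also give no explicit bound for the level at which the first matrix zero appears.

The basic question of value distribution remains open. By Corollary \ref{cor:unit}, for $f\in\sO_d$ the function $f-\lambda$ is a unit exactly when $\lambda$ is not an eigenvalue of any matrix value of $f$. So the algebraic and the spectral notions of an omitted value agree. In the rational setting, Derksen and Vol\v ci\v c \cite{DV} embedded elliptic function fields in the free skew field, and Vol\v ci\v c \cite{Vol2} proved that curves of higher genus do not occur. We have not been able to decide the transcendental counterpart, which is an NC Picard problem.

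\begin{quest}
Can a non-constant NC entire function omit two values? Can the function field of a curve of genus at least two be embedded in the skew field $\sM_d(\infty)$ over $\C$?
\end{quest}

\end{document}
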